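# Existence and non-existence of standing waves for the NLS equation on finite metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing nonlinear Schrödinger equation with Kirchhoff conditions on arbitrary metric graphs with finitely many edges. We show that standing waves need not exist. For every $p>2$ there is a graph with no positive solution for an interval of frequencies. For $p$ near $2$ there is a graph with no standing wave whatsoever for an interval of masses, and a graph with no real solution of a given frequency. In the opposite direction, on every finite graph the action levels of real solutions form a locally finite set, so a least action solution exists whenever a real solution does. This proves a conjecture of Agostinho, Correia and Tavares. Finally, for $p>6$, every finite graph has a positive solution of every mass.

## 1. Introduction

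A *finite graph* is a connected metric graph with finitely many edges, each a bounded interval or a half-line. A *pendant* is a bounded edge ending at a vertex of degree one. For $p>2$ we consider

$$-U''+\lambda U=|U|^{p-2}U,\qquad U\in H^1(\mathcal G),\tag{1}$$

with Kirchhoff conditions: $U$ is continuous, and its outgoing derivatives sum to zero at each vertex. A *standing wave* is a nonzero complex solution of (1), and a *bound state* is a nonzero real one. The *mass* is $\|U\|_2^2$ and the *action* is

$$S_\lambda(U)=\tfrac12\|U'\|_2^2+\tfrac\lambda2\|U\|_2^2-\tfrac1p\|U\|_p^p .$$

### Previous results

Agostinho, Correia and Tavares [4] classified the positive solutions on the $\mathcal T$-graph. They point out that on other graphs even the existence of solutions of prescribed mass is open. To our knowledge, the best general results are the following.

* **Prescribed mass, $p<6$.** Energy minimizers may fail to exist [1, 2]. Positive solutions nevertheless exist for all large masses [3].
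* **Prescribed frequency.** Positive solutions are constructed in [9] when some edge is long enough. Even for single-knot graphs (half-lines, loops and pendants at one vertex), the general theorem of [5] assumes that a bound state exists.
* **Least action.** On graphs with infinitely many edges, the least action among bound states need not be attained [9]. In [5] it is shown to be attained on single-knot graphs that have a bound state and satisfy a non-resonance condition, and on regular single-knot graphs. It is conjectured there that the non-resonance condition is unnecessary.
* **Prescribed mass, $p>6$.** On noncompact finite graphs, positive solutions are known for small masses if the graph has a pendant or a signpost, and for large masses if each vertex carries an even number of half-lines [10]. See [8] for compact graphs. All masses are covered when the nonlinearity is switched off on the half-lines [6, 7].

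For that localized nonlinearity there are also non-existence results [12]. For (1) itself with $p\neq6$, we know of no earlier finite graph on which positive solutions were shown not to exist, at any frequency $\lambda>0$ or any mass.

### New results

**Theorem A (non-existence).** *For every $P\ge3$ there are a finite graph $\mathcal G$ with four half-lines and numbers $\delta>0$, $p_0>2$ with the following properties.*

*(a) If $2<p\le P$ and $|(p-2)\lambda-1|\le\delta$, then (1) has no positive solution.*

*(b) If $2<p<p_0$ and $|(p-2)\mu^{(p-2)/2}-1|\le\delta$, then (1) has no standing wave of mass $\mu$, for any $\lambda\in\mathbb R$.*

*(c) If $2<p<p_0$ and $\lambda>0$, the lengths of the bounded edges can be changed so that (1) has no bound state of frequency $\lambda$.*

*(d) The equation $-U''+\lambda U=U\log|U|$ has no nonzero complex $H^1$ solution on $\mathcal G$, for any $\lambda\in\mathbb R$.*

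**Theorem B (least action).** *Let $\mathcal G$ be a finite graph, $p>2$ and $\lambda>0$. Every bounded interval contains only finitely many actions of bound states. In particular, if a bound state exists, then one of least action exists.*

This proves the conjecture of [5] and extends it to all finite graphs. By Theorem A(c), the assumption that a bound state exists cannot be removed.

**Theorem C (all supercritical masses).** *Let $\mathcal G$ be a finite graph, $p>6$ and $\mu>0$. Then (1) has a positive solution of mass $\mu$ for some $\lambda>0$. Unless $\mathcal G$ is a tree with at most one vertex of odd degree, there is a sequence of such solutions with $\lambda\to\infty$.*

So the prescribed mass problem is always solvable for $p>6$, where the energy is unbounded below, and can be unsolvable for $p$ near $2$, where it is coercive. We do not determine the largest possible $p_0$. In particular, (a) covers the cubic equation $p=4$, but we leave (b) and (c) open for it.

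Theorem A rests on a frustration mechanism. A half-line bounds the solution at its vertex by the height of the soliton, and in our graph this forces the solution to be almost constant on the compact part. One half-line then pushes its vertex away from the constant, either up or down. A second vertex forbids "up" and a third forbids "down".

## 2. The graph, and solutions of bounded height

### Notation

Put $q=p-2$; we also allow $q=0$. Define

$$L(r)=\frac{r^q-1}{q}\quad(\log r\text{ if }q=0),\qquad h(z)=zL(|z|),\qquad H(r)=\int_0^rh=\frac{r^2(2L(r)-1)}{2p}.$$

The function $L$ is increasing in $r$ and nondecreasing in $q$, and $L(zr)=L(z)+z^qL(r)$. In particular $L\ge\log$, so

$$|h(r)|\le r|\log r|\le 2/5\quad\text{on }[0,1].$$

For bounded $q$, the function $h$ is uniformly $\frac12$-Hölder on bounded sets. Define $a$ by $L(a)=1/2$. Then $1<a<5/3$.

Suppose $v\in H^1(0,\infty)$ solves $-v''=\omega^2v+\Gamma h(v)$ with $\Gamma>0$ and $\omega\ge0$. Then $v,v'\to0$ at infinity. Conservation of energy and current gives

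$$|v'|^2=|v|^2\Big(\frac\Gamma p\big(1-2L(|v|)\big)-\omega^2\Big),\qquad \operatorname{Im}(\bar vv')=0.\tag{2}$$

Hence $|v|\le a$. Also $|v'|\le C|v|(1+|\log|v||)^{1/2}$, so by Osgood's criterion $v\equiv0$ if $v(0)=0$.

### The graph

Fix $P\ge3$ and let $n$ be a large integer. Until $n$ is fixed in Section 3, constants $c,C>0$ depend only on $P$. Set

$$m_0=\log n,\quad m_1=m_2=64,\quad m_3=1/P,\qquad M_i=m_in^2,\quad M=\sum_{i=0}^3M_i .$$

Let $b$ be the symmetric matrix with $b_{13}=b_{02}=1$, $b_{23}=b_{01}=-1$, and all remaining entries zero. Its rows sum to zero. For $i\ne j$ put

$$C_{ij}=M_iM_j/M+nb_{ij},\qquad\text{so that}\quad cn^2/\log n\le C_{ij}\le Cn^2 .$$

Take the complete graph on the *core vertices* $0,1,2,3$, with edge lengths $\ell_{ij}$. Attach to each core vertex one half-line and some pendants. Call the result *admissible* if:

* $|1/\ell_{ij}-C_{ij}|<n^{3/4}$ for all $i\ne j$;
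* vertex $i$ has at most $n^6$ pendants, their lengths lie in $(n^{-4},n^{-3})$, and their total length differs from $M_i$ by less than $1/n$.

Every bounded edge $e$ then has length $\ell_e\in(n^{-4},Cn^{-2}\log n)$. Let $K$ be the union of the bounded edges, and put

$$\Sigma_e=\{(j\pi/(2\ell_e))^2:\ j=1,2,\dots\}.$$

Call the graph *$\Omega$-separated* if each real number in $[0,\Omega]$ is at distance less than $n/3$ from $\Sigma_e$ for at most one $e$.

**Lemma 1.** *For large $n$ there is an admissible, $\infty$-separated graph $\mathcal G_n$. There is $c_n>0$ such that, for $\Omega\ge1$, changing each bounded length by at most $c_n/\Omega$ gives an admissible, $\Omega$-separated graph.*

*Proof.* We take $\ell_e=\pi/(2\sqrt{nd_e})$ with distinct squarefree integers $d_e$. The sets $\Sigma_e=\{nd_ej^2\}$ are then disjoint subsets of $n\mathbb Z$, which gives separation.

There are $6x/\pi^2+O(\sqrt x)$ squarefree integers up to $x$. For the edge $ij$ we can therefore take $d_e$ within $C\sqrt x$ of $x=\pi^2C_{ij}^2/(4n)\le Cn^3$, with the six choices distinct. This gives $1/\ell_{ij}=C_{ij}+O(\sqrt n)$.

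For the pendants we use the squarefree integers in $[n^6,2n^6)$. They give lengths in $(n^{-7/2},2n^{-7/2})$, with sum at least $n^{5/2}/2\gg M$. So we can assign them greedily to the four vertices.

Admissibility is an open condition. For small $c_n$, each element of a perturbed $\Sigma_e$ below $\Omega+n$ has moved by less than $n/6$. This proves the last claim. ∎

**Proposition 2.** *Let $n$ be large, $\mathcal G$ admissible, $0\le q\le P-2$ and $|\Lambda-1|\le n^{-3}$. Then $-u''=\Lambda h(u)$ has no nonzero complex $H^1$ solution on $\mathcal G$ with $\|u\|_\infty\le2$.*

*Proof.* Suppose there are such solutions along a sequence $n\to\infty$. We pass to subsequences freely; in particular $q$ converges. Let $u_i$ be the value at vertex $i$, and $F_i$ the outgoing derivative along its half-line. Rotate the phase so that $u_0\ge0$. By (2),

$$|u_i|\le a,\qquad |F_i|^2=\frac\Lambda p|u_i|^2\big(1-2L(|u_i|)\big)\le C.\tag{3}$$

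Since $|u''|\le C$, the outgoing derivative along $ij$ is $(u_j-u_i)/\ell_{ij}+O(\ell_{ij})$. On a pendant of length $\ell$ at $i$ we have $|u-u_i|\le C\ell^2$. Its outgoing derivative is therefore $\Lambda\int h(u)=\ell\,(h(u_i)+O(n^{-3}))$.

Write $\langle u\rangle=\sum M_ju_j/M$ and $\Theta(z)=z-h(z)=z(1-L(|z|))$. The Kirchhoff condition at $i$ becomes

$$M_i\big(\langle u\rangle-\Theta(u_i)\big)+n(bu)_i+F_i=O\big(n^{3/4}\max_j|u_j-u_i|\big)+o(1).\tag{4}$$

*Step 1: $u\to0$ or $u\to1$ uniformly on $K$.* Let $u_i\to z_i$. Since $m_0\to\infty$, we have $\langle u\rangle\to z_0$. Dividing (4) by $M_i$ gives $\Theta(z_i)=z_0$ for all $i$. For $i=0$ this says $z_0\in\{0,1\}$.

Since $1-L\ge1/2$ on $(0,a]$, each $z_i$ is real and nonnegative, and it vanishes if $z_0=0$. On $(0,\infty)$ we have $\Theta'=-(1+q)L$, so $\Theta$ has the strict maximum $\Theta(1)=1$. Thus $z_i=z_0$ in both cases. The edges are short and $|u''|\le C$, so the convergence is uniform on $K$.

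*Step 2: the limit is not $0$.* Suppose $\rho=\max_K|u|\to0$. We have $\rho>0$, since otherwise $u\equiv0$. The function $f=|u|^2$ satisfies the Kirchhoff conditions, and on $K$

$$f''\ge\kappa^2f,\qquad \kappa^2=2\Lambda|L(\rho)|\ge c.$$

By convexity, $f$ attains its maximum over $K$ at a core vertex $i$. There its outgoing derivatives along the edges $ij$ are nonpositive.

On a pendant $[0,\ell]$ at $i$, multiply the inequality by $\cosh\kappa(\ell-x)$ and integrate. This gives $f'(0)\le-\kappa\tanh(\kappa\ell)\rho^2\le-c\kappa\ell\rho^2$. On the half-line, $f'(0)\le2\rho|F_i|\le C\kappa\rho^2$ by (3). Summing, $0\le(C-cM_i)\kappa\rho^2$, which is false for large $n$.

*Step 3: the $u_i$ and $F_i$ are real.* Now $u\to1$ on $K$, so $u=|u|\exp(\mathrm i\vartheta)$ there with $\vartheta$ continuous. The current $J=\operatorname{Im}(\bar uu')$ is constant on each edge, vanishes on the half-lines, and sums to zero at each vertex. Hence

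$$\int_K|u|^2\vartheta'^2=\int_KJ\vartheta'=0.$$

So $u$ is real on $K$, and the $F_i$ are real by (2).

*Step 4: frustration.* Put $x_i=n(u_i-1)$, $t=n^2(\langle u\rangle-1)=n\langle x\rangle$, and $X=1+\max|x_i|$. Then $X=o(n)$. With $p$ now denoting the limit exponent,

$$\Theta(u_i)=1-k_ix_i^2/n^2,\qquad k_i\to k=\frac{p-1}2,\qquad |F_i|\to F=p^{-1/2}.$$

So (4) reads

$$m_i(t+k_ix_i^2)+(bx)_i+F_i=o(X).\tag{5}$$

For $i=0$ this gives $t=-k_0x_0^2+o(X)=O(X^2)$. Hence $x_0=\langle x\rangle+o(X)=t/n+o(X)=o(X)$, and therefore $t=o(X^2)$. For $i=1,2,3$, (5) now gives $x_i^2\le o(X^2)+CX$. So $X$ is bounded and $x_0,t\to0$. In the limit we obtain real numbers with $|F_i|=F$ and

$$64kx_1^2=-x_3-F_1,\qquad 64kx_2^2=x_3-F_2,\qquad \frac kPx_3^2+x_1-x_2=-F_3 .$$

The first two equations give $|x_3|\le F$ and $64k(x_1^2+x_2^2)\le2F$. Hence $|x_1-x_2|\le\frac14\sqrt{F/k}$. The third equation then gives

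$$1\le\frac{kF}P+\frac1{4\sqrt{kF}} .$$

But $kF=(p-1)/(2\sqrt p)$ lies in $[1/3,P/2]$. So the right side is at most $\frac12+\frac{\sqrt3}4<1$, a contradiction. ∎

**Proof of Theorem A(a).** Let $U>0$ solve (1) on $\mathcal G_n$, where $\Lambda=q\lambda$ satisfies $|\Lambda-1|\le n^{-3}$. Then $u=\lambda^{-1/q}U$ solves $-u''=\Lambda h(u)$. Thus $u''\le1$ everywhere, and $u\le a$ on the half-lines.

At a core vertex, the outgoing derivative is at least $-C$ on the half-line and at least $-\ell$ on a pendant of length $\ell$. On the edge $ij$, positivity shows that it is at least $-a/\ell_{ij}-\ell_{ij}$. By the Kirchhoff condition, every outgoing derivative is therefore at most $Cn^2\log n$.

It follows that $u\le C\log^2n$ on $K$, and so $|u''|\le C(\log n)^{2P}$ there. On each bounded edge this gives $u\le a+C\ell_e^2(\log n)^{2P}<2$ for large $n$. This contradicts Proposition 2. ∎

## 3. Excluding all other solutions

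**Lemma 3.** *Let $n$ be large and $\mathcal G$ admissible and $\Omega$-separated. Let $0\le q\le\frac14$, $0<\Gamma\le2$ and $0\le\omega^2\le\Omega$. Suppose $v\in H^1(\mathcal G)$ is a complex solution of*

$$-v''=\omega^2v+\Gamma h(v),\qquad\|v\|_\infty=1.\tag{6}$$

*Then $\Gamma L(z)=-\omega^2$ for some $z\in[\frac12,1]$. Consequently $u=v/z$ solves $-u''=\Gamma z^qh(u)$, and $\|u\|_\infty\le2$.*

*Proof.* All estimates below are uniform in $q,\Gamma,\omega,\Omega$.

*Step 1: $\omega^2<n$.* Suppose $\omega^2\ge n$. By (2) and $L\ge\log$, on the half-lines

$$|v|\le\beta:=2\exp(-\omega^2/2),\qquad |v'|^2\le\beta .$$

Parametrize a bounded edge $e$ by $[0,\ell]$, starting at a core vertex. Put $A=\max_e|v|$, $B=v'(0)/\omega$ and $R=\max_e|\Gamma h(v)|\le1$. By Duhamel's formula, both

$$v(x)-v(0)\cos\omega x-B\sin\omega x\quad\text{and}\quad v'(x)/\omega+v(0)\sin\omega x-B\cos\omega x$$

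have modulus at most $R\ell/\omega$. At $x=\ell$ we have either $|v|\le\beta$ or $v'=0$. Hence

$$A\le\beta+|B|+R\ell/\omega,\qquad |B|\min(|\sin\omega\ell|,|\cos\omega\ell|)\le2\beta+R\ell/\omega.\tag{7}$$

Assume first that $\operatorname{dist}(\omega^2,\Sigma_e)\ge n/3$. The multiple $\omega'$ of $\pi/(2\ell)$ nearest to $\omega$ lies in $[0,2\omega]$, so $|\omega-\omega'|\ge n/(9\omega)$. The minimum in (7) is therefore at least $c\ell n/\omega$. Since $\beta\omega$ is exponentially small in $n$, (7) gives

$$A+|B|\le C(n^{-9}+R/n).$$

From $|h(r)|\le r|\log r|$ we get $R\le C(A+n^{-9})\log n$. Absorbing this term gives $A+|B|\le Cn^{-9}$.

By separation, this covers all bounded edges except at most one. For the exceptional edge, the Kirchhoff condition gives $|B|\le Cn^6n^{-9}+\sqrt\beta$. Then $A=o(1)$ by (7). So $\|v\|_\infty<1$, a contradiction.

*Step 2.* Now $|v''|\le n+1$. On a bounded edge $e$, $|v|$ therefore exceeds its largest value at the core vertices by at most $(n+1)\ell_e^2=o(1)$. So $|v|\ge1-o(1)$ at some point of a half-line.

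At that point (2) gives $\omega^2/\Gamma\le\frac12+o(1)<\frac35$. Since $L(1)=0$ and $L(\frac12)<-\frac35$ for $q\le\frac14$, the required $z$ exists. The equation for $u$ follows from $L(zr)=L(z)+z^qL(r)$. ∎

We now fix $n$ so large that everything above applies. Set $\mathcal G=\mathcal G_n$ and $\delta=n^{-3}/4$. In the rest of this section, constants may depend on $n$ but not on $q$.

If $U$ is a standing wave, then $v=U/\|U\|_\infty$ solves (6) with

$$\Gamma=q\|U\|_\infty^q,\qquad\omega^2=\|U\|_\infty^q-\lambda .\tag{8}$$

For the logarithmic equation the same holds with $q=0$, $\Gamma=1$ and $\omega^2=\log\|U\|_\infty-\lambda$.

The number called $\omega^2$ is indeed nonnegative. Rotate the phase so that $v(x_0)=1$ at some point $x_0$. All outgoing derivatives of $\operatorname{Re}v$ at $x_0$ are nonpositive and sum to zero, so they vanish. Hence $\omega^2=-\operatorname{Re}v''(x_0)\ge0$.

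**Proof of Theorem A(d).** Lemma 3 gives a nonzero solution of $-u''=h(u)$ with $\|u\|_\infty\le2$. This contradicts Proposition 2. ∎

**Proof of Theorem A(b).** Let $0<q\le\frac14$, and let $U$ be a standing wave of mass $\mu$. We claim that

$$c\min(1,\Gamma^{-1/2})\le\|v\|_2^2\le C(1+\Gamma^{-1/2}).\tag{9}$$

For the lower bound, take a segment of length $d=\min(n^{-4}/2,\Gamma^{-1/2})$ that starts at $x_0$ and lies in one edge. On it, Duhamel's formula gives $|\operatorname{Re}v-\cos\omega x|\le\Gamma x^2/5\le1/5$. The mean of $\cos^2\omega x$ over $[0,d]$ is at least $1/3$. So $\|v\|_2^2\ge d/8$.

For the upper bound, $K$ contributes at most its length. If $U\not\equiv0$ on a half-line, then $\lambda>0$, and there

$$|v|=a\,\sigma^{1/q}\operatorname{sech}^{2/q}\big(q\sqrt\lambda\,(x-y)/2\big),\qquad\sigma=\lambda/\|U\|_\infty^q\le1,$$

for some $y$. Since $\int_{\mathbb R}\operatorname{sech}^{4/q}\le C\sqrt q$ and $q\lambda=\sigma\Gamma$, this half-line contributes at most $C\sigma^{2/q-1/2}\Gamma^{-1/2}\le C\Gamma^{-1/2}$. This proves (9).

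Now $q\mu^{q/2}=\Gamma\|v\|_2^q$. Suppose $|q\mu^{q/2}-1|\le\delta$. For all sufficiently small $q$, (9) forces $|\Gamma-1|\le2\delta$. Then $|\Gamma z^q-1|\le n^{-3}$ for all $z\in[\frac12,1]$, again for small $q$. Lemma 3 now contradicts Proposition 2. ∎

Without a mass constraint we must also exclude solutions of enormous amplitude. These impose Diophantine conditions on the lengths, a phenomenon seen on the double-bridge graph in [11].

**Proof of Theorem A(c).** By dilating the graph, it suffices to treat $\lambda=1/q$. Then $u=\lambda^{-1/q}U$ solves $-u''=h(u)$.

Let $E$ be the number of bounded edges, put $\eta=1/(4E)$, and take $q\le\eta$ small. Let $\mathcal Q\subset[0,1]^E$ be the cube of length vectors given by Lemma 1 with $\Omega=1/q$. Its volume is at least $(c_nq)^E$.

Consider a bound state on a graph with lengths in $\mathcal Q$. In (8) we have $\Gamma=\|u\|_\infty^q$ and $\omega^2=(\Gamma-1)/q$. If $\Gamma\le2$, Lemma 3 applies and gives $\Gamma z^q=1$, contradicting Proposition 2. So

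$$\|u\|_\infty>2^{1/q}.\tag{10}$$

We show that the length vectors admitting such a solution lie in a set of measure at most $C2^{-1/(2q)}$. For small $q$ this is less than the volume of $\mathcal Q$, which proves (c).

*The quarter period.* Let $s_0$ be a large absolute integer. For $s\ge s_0$, a real solution with $u'^2+2H(|u|)=s^2$ is periodic. Its amplitude $A$ satisfies $L(A)\ge4$ and $A\le s$. Its zeros and critical points together form an arithmetic progression of step

$$Q(s)=\int_0^1\Phi(A,r)^{-1/2}dr,\qquad\Phi(A,r)=2\int_r^1\rho L(A\rho)\,d\rho .$$

Using $L(A\rho)=L(A)+A^qL(\rho)$ and $A^q=1+qL(A)\le L(A)/2$, we find

$$\tfrac12(1-r^2)L(A)\le\Phi\le(1-r^2)L(A),\qquad0\le A\partial_A\Phi\le(1-r^2)A^q\le\Phi .$$

Since $s^2=A^2\Phi(A,0)$ and $L(A)\le s^\eta/\eta$, it follows that

$$|d\log Q/d\log s|\le\tfrac12,\qquad 1/Q(s)\le Cs^\eta.\tag{11}$$

*Fast edges.* Call a bounded edge $e$ *fast* if $u'^2+2H(|u|)=s_e^2$ on it, with $s_e\ge s_0$. Where $|u|\le a$ we have $-2H\in[0,\frac12]$, and so $s_e\le|u'|\le s_e+1$.

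Each core endpoint of a fast edge is therefore within $2/s_e$ of a zero of the periodic extension of $u$. The tip of a pendant is a critical point. So $\operatorname{dist}(\ell_e,Q(s_e)\mathbb Z)\le4/s_e$. With $\sigma_e=\lfloor s_e\rfloor$, (11) gives $\ell_e\in Y(\sigma_e)$, where

$$Y(\sigma)=\{\ell\in[0,1]:\operatorname{dist}(\ell,Q(\sigma)\mathbb Z)\le C/\sigma\},\qquad|Y(\sigma)|\le C\sigma^{\eta-1}.$$

*Counting.* By (10), some edge has $s_e>2^{1/q}$. Let $S$ be the set of fast edges at a core endpoint of that edge. All other edges at this vertex have $|u'|\le s_0+1$ there. The Kirchhoff condition gives

$$\Big|\sum_{e\in S}\pm\sigma_e\Big|\le C.$$

Let $*\in S$ be an edge with the largest $\sigma_e$. Then $\sigma_*\ge2^{1/q}-1$, and by the choice of $\eta$,

$$\prod_{e\in S}\sigma_e^{\eta-1}\le\sigma_*^{-1/2}\prod_{e\in S\setminus\{*\}}\sigma_e^{-1-\eta}.$$

There are at most $C$ choices of $S$, $*$ and the signs. Given these and the $\sigma_e$ with $e\ne*$, there are at most $C$ choices of $\sigma_*$. Summing the measures of the sets $\{\ell_e\in Y(\sigma_e)\text{ for all }e\in S\}$ over all choices gives at most $C2^{-1/(2q)}$. ∎

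## 4. Proof of Theorem B

By scaling, take $\lambda=1$. The argument follows the principle of the analytic Morse–Sard theorem [13]. Two things obstruct a direct application: the nonlinearity need not be analytic at $0$, and solitons can escape along the half-lines. O-minimality handles both.

"Definable" refers to the o-minimal structure $\mathbb R_{\rm an,exp}$ [15]. We use the following standard facts [14, 15].

* Semialgebraic sets, real powers $|r|^s$ with $s>0$, and restrictions of analytic functions to compact boxes are definable.
* Definability is preserved by Boolean operations, products and projections, and hence by composition.
* Every definable set is a finite union of connected $C^1$ submanifolds.

**Lemma 4.** *For $\ell,R>0$, the time-$\ell$ map of $u''=u-|u|^qu$, restricted to the closed disc of radius $R$ in the $(u,u')$-plane, is definable.*

*Proof.* Write the initial data as $r\xi$ with $|\xi|=1$ and $0\le r\le R$. Then $u=rw$, where $w$ has data $\xi$ and

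$$w''=w-\tau|w|^qw,\qquad\tau=r^q .$$

Let $\Psi$ be the flow of this equation on $(\mathbb R^2\setminus\{0\})\times[0,\infty)$, with $\tau$ as a constant third coordinate. We claim that each point has a box neighbourhood $N$ such that $\Psi$ is definable on $[-\epsilon,\epsilon]\times N$ for some $\epsilon>0$.

Near a point with $w\ne0$ the flow is analytic. Near a point with $w=0$, the first integral $\mathcal E=w'^2-w^2+\frac{2\tau}p|w|^p$ is close to some $\mathcal E_0>0$. The function

$$I(\mathcal E,y,z)=\int_0^1\Big(\mathcal E+y\rho^2-\frac{2z}p\rho^p\Big)^{-1/2}d\rho$$

is analytic near $(\mathcal E_0,0,0)$. So $\vartheta(w)=w\,I(\mathcal E,w^2,\tau|w|^p)$ is definable in $(w,\mathcal E,\tau)$, and it is strictly increasing for small $w$. By separation of variables, $w(x)$ is the unique small solution of $\vartheta(w(x))=\vartheta(w(0))\pm x$. Then $w'(x)$ is determined by $\mathcal E$ and its sign. This proves the claim.

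Cover the compact set $\Psi([0,\ell]\times\mathbb S^1\times[0,R^q])$ by finitely many such boxes. For large $j$, the time-$\ell/j$ map is definable on their union. Compose it $j$ times. ∎

For a bound state, $S_1(u)=(\frac12-\frac1p)\|u\|_{H^1}^2$. A bound on the action therefore bounds $u$, $u''$ and $u'$ uniformly. So it suffices to consider the set $\mathcal Z$ of edge data $\zeta=(u_e(0),u_e'(0))_e$ of real $H^1$ solutions with $|\zeta|\le R$.

On a half-line, membership in $H^1$ is equivalent to

$$u_e'(0)^2=u_e(0)^2-\tfrac2p|u_e(0)|^p .$$

The vertex conditions are linear in the data at the ends of the edges. By Lemma 4, $\mathcal Z$ is definable.

Split $\mathcal Z$ according to the sign ($+$, $-$ or $0$) of $u_e(0)$ on each half-line. Then split each piece into finitely many connected $C^1$ manifolds. On any one of these, the map $\zeta\mapsto u_\zeta\in H^1(\mathcal G)$ is $C^1$:

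* On bounded edges this holds because the flow is $C^1$.
* On a half-line, $u_\zeta$ is either always zero or always $\pm\varphi(\cdot+y)$, where $\varphi$ is the positive even soliton. Since $y\mapsto(\varphi(y),\varphi'(y))$ is an embedding, $y$ is a $C^1$ function of $\zeta$.

Since $S_1'(u_\zeta)=0$, the action is constant on each of these finitely many manifolds. ∎

## 5. Proof of Theorem C

We place a long periodic train of solitons along a path or cycle, and pair the remaining edges at its vertices into whole solitons. Pairing half-lines is the device behind the type $\mathcal C$ solutions of [4], and it is also used in [5]. Here we pair arbitrary edges and correct the error by a Lyapunov–Schmidt reduction.

Let $\alpha=\frac{p-6}{p-2}\in(0,1)$, and put $g(r)=r(1-2r^q/p)^{1/2}$ on $[0,a]$. Then $\varphi(0)=a$ and $|\varphi'|=g(\varphi)$. If $u$ solves (1) with $\lambda=1$ on the dilated graph $t\mathcal G$, then

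$$U(x)=t^{2/q}u(tx)\ \text{ solves (1) on }\mathcal G,\qquad\lambda=t^2,\qquad\|U\|_2^2=t^{-\alpha}\|u\|_2^2.\tag{12}$$

Call a vertex odd or even according to its degree.

### Trees with at most one odd vertex

Root $t\mathcal G$ at the odd vertex, or at any vertex if there is none. At every other vertex, pair the incident edges. This decomposes the graph into rays starting at the root and complete lines.

Put $\varphi|_{[0,\infty)}$ on each ray. Treat the lines in order of their distance from the root. At the vertex of a line nearest the root, a value in $(0,a]$ has already been assigned. Put on the line a translate of $\varphi$ taking that value there.

This gives a positive solution whose mass does not depend on $t$. By (12), every mass occurs on $\mathcal G$.

### The approximate solution

Every other finite graph contains a curve $\mathcal C$ of one of three types:

* **(I)** a simple path joining two distinct odd vertices, with all interior vertices even;
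* **(II)** a simple cycle with exactly one odd vertex;
* **(III)** a simple cycle with no odd vertex.

Indeed, if there are two odd vertices, take a shortest path between two distinct odd vertices. Otherwise take any simple cycle.

An *arm* is an end of an edge outside $\mathcal C$ at a vertex of $\mathcal C$. Pair the arms at each vertex. This is possible except at the odd vertex in case (II), where one arm remains unpaired. Put $\theta=\frac12$ in case (II) and $\theta=0$ otherwise.

For small $\varepsilon>0$, let $W$ be the positive, even, periodic solution of $W''=W-W^{p-1}$ that has a minimum at $0$ and satisfies

$$W'^2=g(W)^2-\varepsilon^2.\tag{13}$$

Let $T(\varepsilon)$ be its period. Let $y(\varepsilon)\ge0$ be the first point where $W'=\theta g(W)$.

Let $\gamma\in C^2$ be the inverse of $g|_{[0,1/2]}$, and put $r_0=g(\frac12)$. The substitution $g(W)=\varepsilon\cosh s$ gives $W'=\varepsilon\sinh s$ and $dx=\gamma'(\varepsilon\cosh s)\,ds$. Hence $y$ and $y'$ are bounded, and $\int_0^TW^2$ lies between two positive constants. Moreover

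$$\frac T2=\int_0^{\operatorname{arcosh}(r_0/\varepsilon)}\gamma'(\varepsilon\cosh s)\,ds+T_1(\varepsilon^2),$$

where $T_1$, the time from $W=\frac12$ to the maximum, is smooth near $0$. Differentiating, as $\varepsilon\to0$,

$$\frac{\varepsilon T'}2=-\frac{r_0\gamma'(r_0)}{\sqrt{r_0^2-\varepsilon^2}}+\int_\varepsilon^{r_0}\frac{r\gamma''(r)\,dr}{\sqrt{r^2-\varepsilon^2}}+o(1)\to-\gamma'(0)=-1.\tag{14}$$

In particular $T\sim2\log(1/\varepsilon)$.

Let $\kappa>1$ be a constant to be fixed at the end. For a large integer $k$, let

$$t\in J_k=[\kappa^{-1}k^{1/\alpha},\ \kappa k^{1/\alpha}].$$

Since $t/k\to\infty$, (14) shows that

$$X:=kT(\varepsilon)-y(\varepsilon)=t|\mathcal C|/2$$

determines a small $\varepsilon$ depending smoothly on $t$, with $T\asymp t^{1-\alpha}$.

As $k\to\infty$, call a quantity *moderate* if it is $O(\varepsilon^{-m})$ for some $m$, and *negligible* if it is $O(\varepsilon^m)$ for all $m$. These bounds are meant uniformly in the remaining parameters. Thus $k$, $t$ and $\exp(CT)$ are moderate, while $\exp(-ct)$ is negligible. We write $\approx$ for equality up to a negligible error.

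Parametrize $t\mathcal C$ by $[-X,X]$. In cases (I) and (II), the endpoints are at the odd vertices. In case (III), place the origin at an arbitrary point $\xi$ of the cycle; this is an additional parameter. Define $u_0$ on $t\mathcal G$ as follows.

* On $t\mathcal C$, put $u_0=W$.
* At a vertex where $W=z$, choose $b>0$ with $\varphi(b)=z$. Put $\varphi(x+b)$ and $\varphi(x-b)$ on the two arms of each pair, and $\varphi(x+b)$ on the unpaired arm.
* Multiply these by $\chi(x/t)$. Here $\chi$ is a smooth cutoff equal to $1$ on $[0,\ell_0/4]$ and to $0$ beyond $\ell_0/3$, and $\ell_0$ is the shortest edge length of $\mathcal G$.
* Elsewhere, put $u_0=0$.

By (13), $z\ge g(z)\ge\varepsilon$. Hence $b\le CT$ and $|\varphi'(b)|\ge\varepsilon$. Also

$$W'(X)+\theta g(W(X))=0.\tag{15}$$

So $u_0$ satisfies the Kirchhoff conditions exactly. The residual $-u_0''+u_0-u_0^{p-1}$ is negligible in $L^2$. For large $k$,

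$$k/C_1\le\|u_0\|_2^2\le C_1k,\tag{16}$$

with $C_1$ independent of $\kappa$.

### The linearized operator

Let $D$ be the domain of the Kirchhoff Laplacian on $t\mathcal G$, with norm $\|w\|_2+\|w''\|_2$. It embeds in $W^{1,\infty}$ uniformly for large $t$. Let

$$\mathcal L=-\partial_x^2+1-(p-1)u_0^q .$$

In cases (I) and (II), put $Z=0$. In case (III), put $Z=\partial_\xi u_0\in D$, so that $Z=-W'$ on $t\mathcal C$ and $\|Z\|_2\ge1$. Since $|\varphi'(b)|\ge\varepsilon$, the $\xi$-derivatives of each $b$ are moderate. Hence $Z$ and $\partial_\xi Z$ are moderate in $D$, and $\mathcal LZ$ is negligible in $L^2$.

Let $\Pi$ be the $L^2$ projection onto $Z^\perp$.

**Lemma 5.** *There is $m$ such that, for large $k$, $\|w\|_D\le\varepsilon^{-m}\|\Pi\mathcal Lw\|_2$ for all $w\in D\cap Z^\perp$.*

*Proof.* Otherwise, along a sequence of parameters with $k\to\infty$, there are $w\perp Z$ with $\|w\|_D=1$ and $\Pi\mathcal Lw\approx0$. Since $\langle\mathcal Lw,Z\rangle=\langle w,\mathcal LZ\rangle$, we get $\mathcal Lw\approx0$ in $L^2$.

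*The arms.* On the part $[0,t\ell_0/4]$ of an arm,

$$(w'u_0'-wu_0'')'=-u_0'\,\mathcal Lw .$$

At the far end of this part, $u_0'$ and $u_0''$ are negligible. At the base of an arm carrying $\varphi(x\pm b)$, we have $u_0'=\mp g(z)$ and $u_0''=g(z)g'(z)$. Therefore

$$w'(0)\approx\mp g'(z)\,w(0).\tag{17}$$

So the contributions of paired arms to the Kirchhoff condition cancel, up to a negligible error.

*The curve.* It follows that the jumps of $w'$ in $(-X,X)$ are negligible. The homogeneous equation there has the odd solution $W'$ and the even solution $\psi=\partial_\varepsilon W$. By (13), their Wronskian is $W'\psi'-W''\psi=-\varepsilon$.

Both solutions are moderate in $C^1[-X,X]$. For $\psi$, this follows from Gronwall's inequality on one period and the identity $\psi(x+jT)=\psi(x)-jT'W'(x)$. Variation of constants now gives

$$w\approx A\psi+BW',\qquad w'\approx A\psi'+BW''\qquad\text{on }[-X,X],$$

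with $A$ and $B$ moderate.

Below, $g$ and $g'$ are evaluated at $W(X)$, so that $g=\varepsilon(1-\theta^2)^{-1/2}$ and $g'\to1$. Differentiate (15) in $\varepsilon$ with $k$ fixed, and use (14):

$$\psi'(X)+\theta g'\psi(X)=-(kT'-y')(1-\theta^2)gg'\ge1\tag{18}$$

for large $k$.

In case (I), we have $w'(\pm X)\approx0$. So $A\psi'(X)\approx0$ and $BW''(X)\approx0$. By (18) and $W''(X)\sim\varepsilon$, we get $A\approx B\approx0$.

In cases (II) and (III), we have $w(X)=w(-X)$. By (17), also $w'(-X)-w'(X)\approx2\theta g'w(X)$. Hence

$$A\big(\psi'(X)+\theta g'\psi(X)\big)\approx0,\qquad BW'(X)\approx0 .$$

So $A\approx0$. In case (II), $|W'(X)|\ge\varepsilon/2$, and so $B\approx0$ as well.

*Conclusion.* In every case, $\tilde w=w+BZ$ is moderate in $D$, negligible on $t\mathcal C$, and satisfies $\mathcal L\tilde w\approx0$. The derivation of (17) applies to $\tilde w$. So $\tilde w$ and $\tilde w'$ are negligible at the base of each arm. By Gronwall's inequality, $\tilde w$ is negligible on the initial segment of length $C_0T$ of each arm, for any fixed $C_0$.

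For $C_0$ large, $(p-1)u_0^q\le\frac12$ outside these segments and $t\mathcal C$. Thus $\frac12\|\tilde w\|_2^2\le\langle\mathcal L\tilde w,\tilde w\rangle$ up to a negligible error, and $\|\tilde w\|_2\approx0$. Then $\|w\|_2^2=\langle w,\tilde w\rangle\approx0$. Finally,

$$\|w\|_D\le C(\|w\|_2+\|\mathcal Lw\|_2)\approx0,$$

a contradiction. ∎

### Solving the equation and fixing the mass

Since $Z\in D$, the operator $\Pi\mathcal L$ is self-adjoint on $Z^\perp$. By Lemma 5 it is invertible. The remainder

$$N(w)=(u_0+w)_+^{p-1}-u_0^{p-1}-(p-1)u_0^qw$$

satisfies, on the unit ball of $D$,

$$\|N(w_1)-N(w_2)\|_2\le C(\|w_1\|_D+\|w_2\|_D)\|w_1-w_2\|_D .$$

The contraction principle therefore gives a unique $w\in D\cap Z^\perp$ with $\|w\|_D\le\varepsilon^{m+1}$ such that $u=u_0+w$ satisfies

$$-u''+u-u_+^{p-1}=\nu Z\tag{19}$$

for some $\nu\in\mathbb R$. This $w$ is negligible.

Rescale $u$ to a function $U$ on $\mathcal G$ as in (12), and regard $\xi$ as a point of $\mathcal C$. By uniqueness and the implicit function theorem, $U$ is a $C^1$ function of $\lambda=t^2$ and $\xi$. Define

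$$\mathcal F(\lambda,\xi)=\tfrac12\|U'\|_2^2+\tfrac\lambda2\big(\|U\|_2^2-\mu\big)-\tfrac1p\|U_+\|_p^p .$$

Take a maximum point of $\mathcal F$ on the compact set $\{\sqrt\lambda\in J_k\}\times\mathcal C$. In cases (I) and (II), the variable $\xi$ is absent and the right side of (19) is zero.

In case (III), $\mathcal C$ is a circle, so $\partial_\xi\mathcal F=0$ at the maximum. By (19), this derivative is a positive multiple of

$$\nu\langle Z,Z+\partial_\xi w\rangle=\nu\big(\|Z\|_2^2-\langle\partial_\xi Z,w\rangle\big).$$

The last bracket is at least $\frac12$, so $\nu=0$.

In all cases, then, $u$ solves $-u''+u=u_+^{p-1}$ at the maximum point. Testing with its negative part gives $u\ge0$. Since $u\not\equiv0$, ODE uniqueness and the Kirchhoff conditions give $u>0$.

Because $U$ is an exact solution, at the maximum point we have

$$\partial_\lambda\mathcal F=\tfrac12\big(\|U\|_2^2-\mu\big).$$

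By (12) and (16), $\|U\|_2^2\ge\kappa^\alpha/(2C_1)$ at the left end of $J_k$, and $\|U\|_2^2\le2C_1\kappa^{-\alpha}$ at the right end. Fix $\kappa$ so that the first bound exceeds $\mu$ and the second is below $\mu$. Then the maximum cannot lie at either end of $J_k$. So $\partial_\lambda\mathcal F=0$, and $\|U\|_2^2=\mu$.

This gives a positive solution of mass $\mu$ for every large $k$, with $\lambda\ge\kappa^{-2}k^{2/\alpha}\to\infty$. ∎
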